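\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\title[Factorization into gradient maps]
{Factorization of diffeomorphisms into gradient maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of writing a germ of a diffeomorphism of
$\mathbb{R}^n$ as a composition of as few gradient maps as possible.
For $n\geq 5$ we prove that $n+1$ factors suffice for every smooth
germ and $n$ factors for every analytic germ, whereas $n-1$ factors
do not suffice even for polynomial germs. If the orientation is
preserved, all the factors can be taken to be gradients of strictly
convex functions, that is, optimal transport maps. The smooth case is
deduced from a global factorization of small periodic perturbations
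of linear maps.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Frobenius \cite{Fr}, every real square matrix is a
product of two symmetric matrices. Ballantine \cite{Ba} showed that a
matrix with positive determinant is a product of five positive
definite ones, and that four do not suffice for $-I$ in even
dimension. Both statements have natural nonlinear counterparts. The
maps with symmetric Jacobian matrix are locally gradients of
functions. The gradients of convex functions are, by Brenier's theorem
\cite{Br}, the optimal transport maps for the quadratic cost. One is
thus led to ask how many gradient maps are needed to compose a given
diffeomorphism.

This question arose in geometric optics. Plakhov, Tabachnikov and
Treschev \cite{PTT} found that the transformations of a parallel beam
produced by two mirrors are the gradient maps. They went on to solve
the local factorization problem in the plane: two gradient factors
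suffice if the orientation is reversed, and three are needed in
general. In higher dimensions a count of arbitrary functions suggests
that the answer grows with the dimension. This heuristic was given by
Tabachnikov \cite{Ta} for the related problem of the least number of
mirrors. Recently the question reappeared in optimal transport.
Abdelgalil and Georgiou \cite{AG} proved that a diffeomorphism of a
closed Riemannian manifold which is isotopic to the identity is a
finite composition of optimal transport maps. To our knowledge, the
least number of factors needed for a germ of $\R^n$ has not been
determined beyond the plane, even up to an error bounded in $n$.

In this paper we determine that number for all $n\geq5$, exactly in
the analytic category and to within one in the smooth category. It
equals $n$ for analytic germs, and it equals $n$ or $n+1$ for smooth
germs. Convexity of the potentials costs no additional factors. We do
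not decide between the two values in the smooth case.

The main difficulty is the smooth upper bound. A factorization with
$n+1$ factors is a system of $n$ equations for $n+1$ potentials. Its
linearization may have real multiple characteristics, so neither
elliptic nor hyperbolic theory is available. Gromov's inversion theorem
for underdetermined operators \cite[Sec.~2.3.8]{Gr} concerns generic
coefficients, while we have to treat every diffeomorphism. Our proof
does not invert the linearization. The one spare potential provides
rapidly oscillating approximate solutions of the linearized equations
with arbitrary amplitudes, and we cancel the error by the mean value
of their quadratic interaction.

Cancelling an error by oscillations is Nash's idea \cite{Na}. We also
use two of its later refinements, namely the absorption of secondary
errors into the amplitudes, due to K\"all\'en \cite{Ka}, and the
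superposition of several waves adapted to the equation, as in De Lellis
and Sz\'ekelyhidi \cite{DS}. The data are fed into the iteration by
successive truncations, following Moser \cite{Mo}. In our situation a
step raises the frequency only by a logarithmic factor, and this is why
the limit is infinitely differentiable.

In Sec.~2 we state the results and replace the factorization problem by
a quadratic system of first order. Sec.~3 describes the symbol of this
system and introduces a nondegeneracy condition on a linear
factorization. In Sec.~4 we show that every invertible matrix has a
nondegenerate factorization of length $n+1$. Sec.~5 contains the
iteration, and Sec.~6 completes the proofs.

\section{Chains of gradient maps}

By a \textit{gradient map} we mean a diffeomorphism, or a germ of one,
of the form $T=\nabla\phi$. We call it \textit{convex} if the Hessian
of $\phi$ is positive definite. Smooth means $C^\infty$. We shall prove
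the following for every $n\geq5$ and every $A\in GL_n(\R)$.

\begin{enumerate}
\item[(A)] \textit{There is $\varepsilon>0$ such that, for each smooth
$2\pi\mathbb{Z}^n$-periodic map $f:\R^n\to\R^n$ with
$\|f\|_{C^{n+21}}<\varepsilon$, the map $x\mapsto Ax+f(x)$ is a
composition of $n+1$ smooth gradient diffeomorphisms of $\R^n$.}
\item[(B)] \textit{Every smooth germ with differential $A$ is a
composition of $n+1$ smooth gradient germs.}
\item[(C)] \textit{Every analytic germ with differential $A$ is a
composition of $n$ analytic gradient germs.}
\item[(D)] \textit{There is a polynomial germ with differential $A$
which is not a composition of fewer than $n$ smooth gradient germs.}
\end{enumerate}
\textit{If $\det A>0$, all the factors in {\rm(A)}, {\rm(B)} and
{\rm(C)} can be chosen convex.}

We begin with linear factorizations. A \textit{chain} of length $N$ is
a sequence $G_1,\ldots,G_N$ of invertible symmetric $n\times n$
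matrices. It is \textit{positive} if all of them are positive definite.
Define matrices $B_i$ by
\begin{equation}\label{B}
B_0=I\,,\qquad B_{i-1}^TB_i=G_i^{-1}\,.
\end{equation}
Then $H_i=B_iB_{i-1}^{-1}=B_{i-1}^{-T}G_i^{-1}B_{i-1}^{-1}$ is
symmetric, and it is positive definite if and only if $G_i$ is. By
induction,
\begin{equation}\label{PROD}
B_N=H_N\cdots H_1=\cdots G_{N-3}G_{N-2}^{-1}\,G_{N-1}G_N^{-1}\,.
\end{equation}
We call $B_N$ the \textit{product} of the chain. Thus the chains with
product $A$ correspond bijectively to the factorizations of $A$ into
symmetric matrices.

Fix a chain with product $A$. As unknowns we take the partial
compositions, written in the form
$$
x_i(x)=B_ix+y_i(x)\,,\qquad y_0=0\,,\qquad y_N=f\,,
$$
with periodic $y_i$. If $y=(y_0,\ldots,y_N)$ is small in $C^1$, all the
$x_i$ are diffeomorphisms of $\R^n$, and $Ax+f=T_N\circ\cdots\circ T_1$
with $T_i=x_i\circ x_{i-1}^{-1}$. The map $T_i$ is a gradient if and
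only if the $1$-form $x_i\cdot dx_{i-1}$ is closed. Its differential is
uniformly close to $H_i$, so that $T_i$ is then convex if the chain is
positive.

We identify $1$-forms with vector functions. Since $B_{i-1}^TB_i$ is
symmetric and
$(Dy_{i-1})^TB_ix=\nabla(y_{i-1}\cdot B_ix)-B_i^Ty_{i-1}$, the form
$x_i\cdot dx_{i-1}$ differs by an exact form from
$(\mathcal{B}y+Q(y,y))_i$, where
$$
(\mathcal{B}y)_i=B_{i-1}^Ty_i-B_i^Ty_{i-1}\,,\qquad
Q(y,z)_i=(Dy_{i-1})^Tz_i\,,\qquad i=1,\ldots,N\,.
$$
For $\xi\neq0$ let $\Pi(\xi)$ be the orthogonal projection onto
$\xi^\perp$, and put $\Pi(0)=0$. The Fourier multiplier $\Pi$ with this
symbol annihilates exactly the closed periodic forms. Letting it act on
each of the $N$ components, we arrive at the equation
\begin{equation}\label{EQ}
\mathcal{P}(y)\equiv\Pi\big(\mathcal{B}y+Q(y,y)\big)=0\,.
\end{equation}

The corrections to $y$ will take values in the space $\mathcal{Z}$ of
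tuples $(z_0,\ldots,z_N)$ of vectors with $z_0=z_N=0$. Discarding the
gradient of $y_i\cdot z_{i-1}$, we get the exact formula
\begin{equation}\label{INCR}
\begin{array}{c}
\mathcal{P}(y+z)=\mathcal{P}(y)+\Pi(\mathcal{B}+\mathcal{K})z
+\Pi Q(z,z)\,,\\[2mm]
(\mathcal{K}z)_i=(Dy_{i-1})^Tz_i-(Dy_i)^Tz_{i-1}\,.
\end{array}
\end{equation}
Notice that $\mathcal{K}$ is the multiplication by a real matrix
function. It involves no derivatives of $z$.

\section{The symbol and its polarizations}

The operator $\Pi\mathcal{B}$ has the symbol
$$
\ell(\xi)=\Pi(\xi)\mathcal{B}:\ \mathcal{Z}\rightarrow(\xi^\perp)^N\,.
$$
Substituting $z_i=B_iY_i$ and using (\ref{B}), we have
$(\mathcal{B}z)_i=G_i^{-1}(Y_i-Y_{i-1})$. This gives both the kernel
and the cokernel of the symbol.

A tuple $(p_1,\ldots,p_N)\in(\eta^\perp)^N$ is orthogonal to the image
of $\ell(\eta)$ if and only if $G_i^{-1}p_i$ is independent of $i$. In
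other words, $p_i=G_i\alpha$ with
\begin{equation}\label{CHAR}
\alpha^TG_i\eta=0\,,\qquad i=1,\ldots,N\,.
\end{equation}
A pair of unit vectors $(\alpha,\eta)$ obeying (\ref{CHAR}) is called
\textit{characteristic}. We see that $\ell(\xi)$ is onto if and only if
the vectors $G_i\xi$ span $\R^n$. Such $\xi$ are called
\textit{regular}. On the set of regular vectors the Moore--Penrose
inverse $R(\xi):(\R^n)^N\to\mathcal{Z}$ of $\ell(\xi)$ is real, smooth,
even and homogeneous of degree zero, and
\begin{equation}\label{RINV}
\ell(\xi)R(\xi)=\Pi(\xi)\,.
\end{equation}

The kernel of $\ell(\xi)$ consists of the tuples
\begin{equation}\label{KER}
\kappa_i=B_iY_i\,,\qquad Y_i=\sum_{h\leq i}c_hG_h\xi\,,\qquad
\text{where}\quad\sum_{h=1}^Nc_hG_h\xi=0\,.
\end{equation}
A smooth real section $\kappa(\xi)$ of this kernel, defined near a
regular vector, will be called a \textit{polarization}. Denoting by a
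prime the derivative $\partial_\eta$ with respect to $\xi$ in the
direction $\eta$, we put
\begin{equation}\label{W}
w_i(\xi,\eta)=\kappa_i\cdot\kappa_{i-1}'-\kappa_{i-1}\cdot\kappa_i'\,,
\qquad
\Theta(\xi;\alpha,\eta)=\sum_{i=1}^N(\alpha^TG_i\xi)\,w_i(\xi,\eta)\,.
\end{equation}
The functions $w_i$ are linear in $\eta$. In Sec.~5.3 they will
describe the mean effect of a wave. Clearly $w_N=0$. From (\ref{B}) and
(\ref{KER}),
$$
w_i=c_i\,\xi\cdot Y_{i-1}'-(c_i'\xi+c_i\eta)\cdot Y_{i-1}\,.
$$
The terms containing $\xi^TG_h\eta$ cancel, and hence
\begin{equation}\label{W2}
w_i=\sum_{h<i}(c_ic_h'-c_i'c_h)\,\xi^TG_h\xi\,.
\end{equation}

We call a chain \textit{nondegenerate} if it has a regular vector and,
for every characteristic pair $(\alpha,\eta)$, there are a regular
$\xi$ and a polarization near $\xi$ with
$\Theta(\xi;\alpha,\eta)\neq0$.

The characteristic pairs form a compact set. For a nondegenerate chain,
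therefore, finitely many vectors $\xi_1,\ldots,\xi_J$ with
polarizations $\kappa^1,\ldots,\kappa^J$ serve all of them, and they
continue to do so after a small displacement. The irregular vectors lie
in a proper algebraic subset. We may thus take the $\xi_j$ rational and
such that all the elements of
$$
\Omega=\{\pm2\xi_j\}\cup\{\pm\xi_j\pm\xi_l\;|\;j\neq l\}
$$
are regular. Replacing $\xi_j$ by $m\xi_j$ and $\kappa^j(\xi)$ by
$\kappa^j(\xi/m)$, which does not change $\Theta$, we make the $\xi_j$
integer vectors. Write $w^j_i(\eta)$ for $w_i(\xi_j,\eta)$ computed
with $\kappa^j$. By the above description of the cokernel, the map
\begin{equation}\label{EFF}
\mathcal{Z}\oplus\R^J\rightarrow(\eta^\perp)^N\,,\qquad
(u,t)\mapsto\ell(\eta)u+
\sum_{j=1}^Jt_j\big(w_i^j(\eta)\,\Pi(\eta)\xi_j\big)_{i=1}^N
\end{equation}
is onto for every unit vector $\eta$. By compactness it has right
inverses bounded uniformly in $\eta$.

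\section{Existence of nondegenerate chains}

Let $n\geq5$ and $A\in GL_n(\R)$. We first construct a sufficiently
general chain of length $n-1$ with product $A$, and then append two
almost equal matrices to it.

\subsection{Chains of lengths $n-1$ and $n$}
Call an invertible matrix \textit{simple} if it has $n$ distinct real
eigenvalues. We use Sourour's theorem \cite{So}: a nonscalar invertible
matrix over a field is a product of two matrices with arbitrarily
prescribed eigenvalues in that field, provided that the product of all
$2n$ eigenvalues equals its determinant. It follows that for
$r\in\{n-1,n\}$ we can write
\begin{equation}\label{SOUR}
A=S_1\cdots S_p\quad(r=2p)\,,\qquad
A=G_1^{-1}S_1\cdots S_p\quad(r=2p+1)\,,
\end{equation}
where $G_1$ is positive definite and the $S_k$ are simple, with
positive eigenvalues if $\det A>0$. Indeed, $p\geq2$. For $r\geq5$ we
choose all the factors but the last two so that the remaining matrix is
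nonscalar. The value $r=4$ occurs only for $n=5$. Then a scalar matrix
$tI$ equals $S\cdot tS^{-1}$, and $t>0$ if its determinant is positive.

As in Sourour's proof of Ballantine's theorem, each $S=S_k$ is now
split in two. If $Se_a=t_ae_a$ is an eigenbasis, then
$S=G_jG_{j+1}^{-1}$ with
\begin{equation}\label{PAIR}
G_{j+1}=\sum_ad_a\,e_ae_a^T\,,\qquad
G_j=SG_{j+1}=\sum_at_ad_a\,e_ae_a^T\,,
\end{equation}
for any nonzero numbers $d_a$. By (\ref{PROD}) we obtain a family of
chains of length $r$ with product $A$. Let $d$ stand for all its $pn$
parameters. If these are positive, at least one matrix of the chain is
positive definite, and all of them are if $\det A>0$. Observe also that
if $\xi$ is orthogonal to none of the $e_a$, then $u=G_{j+1}\xi$ runs
over all of $\R^n$ as the $d_a$ run over $\R$, while $G_j\xi=Su$.

To exploit this freedom we need the following fact. \textit{Let $S$ be
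simple, let $X$ be either $\R^n$ or a hyperplane containing no
eigenvector of $S$, and let $X_0\subset X$ have codimension at least
two in $X$. Then there is $u\in X_1=X\cap S^{-1}X$ such that $u$ and
$Su$ are linearly independent modulo $X_0$.}

Otherwise the two maps $X_1\to X/X_0$ induced by $I$ and $S$ take
linearly dependent values at every point. Two such linear maps either
have their images in a common line or are linearly dependent. The first
alternative is impossible because $X_1+SX_1=X$. For a hyperplane this
equality holds since otherwise $X_1$ would be a nonzero invariant
subspace and would contain an eigenvector. The second alternative means
that $(a+bS)X_1\subset X_0$ for some $(a,b)\neq0$. But $(a+bS)X_1$ has
codimension at most one in $X$. For $X=\R^n$ this follows from
simplicity, and for a hyperplane from the injectivity of $a+bS$ on
$X_1$. The fact is proved.

Let $r=n$ and take $\xi$ orthogonal to no eigenvector of any $S_k$. We
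apply the fact with $X=\R^n$ to $S_1,\ldots,S_p$ in turn, taking for
$X_0$ the span of the vectors $G_j\xi$ already chosen. This gives a
value of $d$ with $\det(G_1\xi,\ldots,G_n\xi)\neq0$. The determinant is
a polynomial in $d$, so it is nonzero for some positive $d$ as well.
Thus \textit{$A$ is the product of a chain of length $n$ which has a
regular vector and is positive if $\det A>0$.}

Let now $r=n-1$. Define the polynomial vector $M(\xi)$ by
$$
M(\xi)\cdot v=\det(G_1\xi,\ldots,G_{n-1}\xi,v)\,.
$$
Choose $\xi$ and $\zeta$ orthogonal to no eigenvector of any $S_k$ and,
if $r$ is odd, such that $\zeta^TG_1\xi=0$. This is possible, since for
generic $\xi$ the vector $G_1\xi$ is not one of these eigenvectors. The
equations $\zeta^TG_j\xi=0$, $j=1,\ldots,n-1$, define a linear space of
parameters $d$. The same successive choice, now with $X=\zeta^\perp$,
gives a point of this space at which the $G_j\xi$ are independent.
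Interchanging $\xi$ and $\zeta$ gives a point at which the $G_j\zeta$
are independent. At a generic point of the space both properties hold.
Then $M(\xi)$ is a nonzero multiple of $\zeta$ and $M(\zeta)\neq0$, so
that
\begin{equation}\label{MM}
M\circ M\not\equiv0\,.
\end{equation}
The coefficients of $M\circ M$ are polynomials in $d$. Hence (\ref{MM})
holds for some positive $d$, which we fix for the rest of this section.

\subsection{The function $\gamma$}
Let $\beta(\xi)$ be the homogeneous polynomial vector obtained by
dividing $M(\xi)$ by the greatest common divisor of its components.
Then
\begin{equation}\label{BETA}
\beta(\xi)^TG_j\xi=0\,,\qquad j=1,\ldots,n-1\,.
\end{equation}
For a symmetric matrix $E$ put $P_E(\xi)=\beta(\xi)^TE\xi$. We claim
that \textit{there are a positive definite $G$ with $P_G\neq0$ and a
symmetric $E$ such that $\gamma=P_E/P_G$ satisfies}
\begin{equation}\label{GAMMA}
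\partial_\eta\gamma\not\equiv0\qquad\textit{for all }\eta\neq0\,.
\end{equation}

Fix $\eta\neq0$ and consider the linear space
$\mathcal{W}_\eta=\{E\;|\;\partial_\eta P_E=0\}$. Let us show that its
codimension is at least $n-1$. First, $\partial_\eta\beta\neq0$.
Otherwise (\ref{BETA}) would give $\eta^TG_j\beta(\xi)=0$ for all $j$
and $\xi$. By (\ref{MM}) the vectors $G_j\beta(\xi)$ span $\xi^\perp$
for generic $\xi$, so that a generic $\xi$ would be parallel to $\eta$.

Let $m\geq1$ be the largest integer with
$\beta^*=\partial_\eta^m\beta\neq0$. Applying $\partial_\eta^{m+1}$ to
(\ref{BETA}) we get $\beta^*(\xi)^TG_j\eta=0$. Since one of the $G_j$
is definite, the nonzero values of $\beta^*$ are not parallel to
$\eta$. Thus $\beta^*$ descends to a nonzero homogeneous polynomial map
$\bar\beta$ of the space $\R^n/\R\eta$ into itself.

The matrices with $E\eta=0$ are the symmetric forms on this quotient,
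and for them $\partial_\eta^mP_E=E(\bar\beta(\bar\xi),\bar\xi)$. Hence
the codimension of $\mathcal{W}_\eta$ is at least the dimension of the
linear span of the symmetric products $\bar\beta(\bar\xi)\,\bar\xi$. A
nonzero symmetric product determines its two factors up to order and
scale. Therefore
$[\bar\xi]\mapsto[\bar\beta(\bar\xi)\,\bar\xi]$ is an at most
two-to-one rational map from an open subset of $\R P^{n-2}$ to the
projectivized span. The span has dimension at least $n-1$, as required.

It follows that the union of the spaces
$\mathcal{W}_\eta\times\mathcal{W}_\eta$ over $[\eta]\in\R P^{n-1}$ is
a semialgebraic set of codimension at least $2(n-1)-(n-1)>0$. Almost
every pair $(G,E)$ lies outside it.

Next, no irreducible polynomial $P$ divides all the $P_E$. Indeed,
$\beta$ and $\xi$ are nonzero vectors over the integral domain
$\R[\xi]/(P)$, so their symmetric product is nonzero. Consequently,
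$P_G\neq0$ for almost every $G$, and $P_E$ is then coprime to $P_G$ for
all $E$ outside finitely many proper subspaces.

Choose a pair with all these properties and with $G$ positive definite.
If $\partial_\eta\gamma\equiv0$, then
$P_G\,\partial_\eta P_E=P_E\,\partial_\eta P_G$. By coprimality $P_G$
divides $\partial_\eta P_G$, whence
$\partial_\eta P_G=\partial_\eta P_E=0$. This contradicts the choice of
the pair and proves (\ref{GAMMA}).

\subsection{The last two matrices}
For a small $\epsilon\neq0$ we put
$$
G_n=G+\epsilon E\,,\qquad G_{n+1}=G\,.
$$
These matrices multiply the product (\ref{PROD}) on the right by
$I+\epsilon EG^{-1}$. To compensate, we replace $S_p$ in (\ref{SOUR})
by $S_p(I+\epsilon EG^{-1})^{-1}$. This matrix is still simple, and its
eigenvalues and eigenvectors depend continuously on $\epsilon$. Keeping
the parameters $d$ in (\ref{PAIR}), we obtain a chain of length $n+1$
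with product $A$. It is positive if $\det A>0$, and its first $n-1$
matrices tend to the previous ones as $\epsilon\to0$.

Consider a point $\xi$ where $M(\xi)^TG\xi\neq0$. Near this point and
for small $\epsilon$ the vectors $G_1\xi,\ldots,G_{n-1}\xi,G\xi$ form a
basis. In particular, $\xi$ is regular, and we can expand
\begin{equation}\label{EXP}
E\xi=\sum_{h<n}b_h(\xi)\,G_h\xi+\gamma_\epsilon(\xi)\,G\xi\,.
\end{equation}
The coefficients and their derivatives are continuous in $\epsilon$,
and $\gamma_0=\gamma$ by (\ref{BETA}). Differentiate (\ref{EXP}) along
$\eta$, take the scalar product with $\xi$, and subtract the scalar
product of (\ref{EXP}) with $\eta$. This yields
\begin{equation}\label{ID}
\sum_{h<n}b_h'\,\xi^TG_h\xi+\gamma_\epsilon'\,\xi^TG\xi=0\,.
\end{equation}
By (\ref{EXP}) the coefficients
$$
c=(-\epsilon b_1,\ldots,-\epsilon b_{n-1},\;1,\;
-1-\epsilon\gamma_\epsilon)
$$
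define a polarization (\ref{KER}). Formulae (\ref{W2}) and (\ref{ID})
give $w_i=O(\epsilon^2)$ for $i<n$ and
$w_n=\epsilon\gamma_\epsilon'\,\xi^TG\xi$, while $w_{n+1}=0$. Hence
\begin{equation}\label{LIM}
\lim_{\epsilon\to0}\epsilon^{-1}\Theta(\xi;\alpha,\eta)
=(\alpha^TG\xi)(\xi^TG\xi)\,\partial_\eta\gamma(\xi)\,,
\end{equation}
uniformly in the unit vectors $\alpha$ and $\eta$.

By (\ref{GAMMA}), for each such pair the right hand side of (\ref{LIM})
is a nonzero rational function of $\xi$. By compactness there is a
finite set of points with $M(\xi)^TG\xi\neq0$ over which the maximum of
its modulus is bounded away from zero, uniformly in $(\alpha,\eta)$.
The same is then true of $\epsilon^{-1}\Theta$ for small $\epsilon$. We
conclude that \textit{$A$ is the product of a nondegenerate chain of
length $n+1$, which is positive if $\det A>0$.}

\section{Periodic factorizations}

In this section we solve equation (\ref{EQ}) for an arbitrary
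nondegenerate chain, with no restriction on $n\geq2$ or $N$.

\subsection{The correction step}
For periodic functions we use the norms
$$
\|u\|_{s,\sigma}=\sum_{k\in\mathbb{Z}^n}(1+|k|)^se^{\sigma|k|}
|\hat u(k)|\,,\qquad\|u\|_s=\|u\|_{s,0}\,,\qquad s,\sigma\geq0\,.
$$
They are submultiplicative. Let $\pi_K$ be the truncation to the
frequencies $|k|\leq K$, and write $\deg u\leq K$ if $\pi_Ku=u$. Then
\begin{equation}\label{TAIL}
\|u-\pi_Ku\|_0\leq e^{-\sigma K}\|u\|_{0,\sigma}\,.
\end{equation}

The iteration rests on the following assertion. \textit{There are
constants $\theta>0$ and $C_0\geq1$, depending only on the chain, with
this property. Let $\lambda\geq1$, $0<\delta\leq e^{-2}$ and
$\mu=C_0\lambda\log(1/\delta)$. If}
\begin{equation}\label{HYP}
\deg y\leq\lambda\,,\qquad\|y\|_2\leq\theta\,,\qquad
\|\mathcal{P}(y)\|_0\leq\delta\,,\qquad\mu^2\delta\leq1\,,
\end{equation}
\textit{then there is a $\mathcal{Z}$-valued function $z$ with}
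\begin{equation}\label{STEP}
\deg z\leq\mu\,,\qquad\|z\|_0\leq C_0\delta^{1/2}\,,\qquad
\|\mathcal{P}(y+z)\|_0\leq\mu^2\delta^{3/2}\,.
\end{equation}

The proof occupies the next three subsections. The letter $C$ denotes
constants that depend only on the chain and on the data $\xi_j$,
$\kappa^j$ of Sec.~3. In particular, they are independent of $\theta$,
which will be taken small. We put
$$
\sigma=1/\lambda\,,\qquad K=\lambda\log(1/\delta)\,,\qquad
\Lambda=\lceil K/\theta\rceil\,,\qquad\tau=(\delta/\theta)^{1/2}\,.
$$
Thus $e^{-\sigma K}=\delta$ and $K/\Lambda\leq\theta$. We assume that
the balls of radius $3\theta$ about the $\xi_j$ and about the points of
$\Omega$ lie in fixed closed balls of regular vectors, and that each
$\kappa^j$ is defined on the corresponding ball. The matrix function
$\mathcal{K}$ has degree at most $\lambda$, and $\mathcal{P}(y)$ has
degree at most $2\lambda$. Therefore
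\begin{equation}\label{SMALL}
\|\mathcal{K}\|_{1,\sigma}\leq C\theta\,,\qquad
\tau^{-2}\|\mathcal{P}(y)\|_{0,\sigma}\leq C\theta\,.
\end{equation}

\subsection{Waves}
Write a complex trigonometric polynomial as $Z=U-\ii\Lambda^{-1}V$ with
real $U$ and $V$, and set
$$
\|Z\|_*=\|U\|_{1,\sigma}+\|V\|_{0,\sigma}\,.
$$
If $m(\xi)$ is a smooth real matrix function near $\xi_j$, let
$m^{(j)}$ be the multiplier with symbol $m(\xi_j+k/\Lambda)$ for
$|k|\leq K$ and zero otherwise. Split this symbol into its even and odd
parts $m_+$ and $m_-$. The multipliers $m_+$ and $\ii m_-$ preserve
real functions, and $m^{(j)}$ acts by
\begin{equation}\label{UV}
(U,V)\mapsto\big(m_+U-\Lambda^{-1}\ii m_-V,\;
m_+V+\Lambda\,\ii m_-U\big)\,.
\end{equation}
Since $|m_+|\leq C$, $|m_-|\leq C|k|/\Lambda$ and $|k|\leq\Lambda$, the
operator $m^{(j)}$ has norm at most $C$ with respect to $\|\cdot\|_*$.
By (\ref{SMALL}), the multiplication by $\mathcal{K}$ has norm at most
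$C\theta$.

Let $a$ be a real scalar function with $\deg a\leq K$. For small
$\theta$ the equation
\begin{equation}\label{Z}
Z=(\kappa^j)^{(j)}a-R^{(j)}\mathcal{K}Z
\end{equation}
is uniquely solved by the Neumann series. The solution is linear in
$a$, has degree at most $K$, and satisfies
$\|Z\|_*\leq C\|a\|_{1,\sigma}$. Formula (\ref{UV}) and the Taylor
expansion of $\kappa^j$ at $\xi_j$ give, more precisely,
\begin{equation}\label{APPR}
\big\|U-\kappa^j(\xi_j)a\big\|_{1,\sigma}+
\big\|V-D\kappa^j(\xi_j)\nabla a\big\|_{0,\sigma}
\leq C\theta\|a\|_{1,\sigma}\,.
\end{equation}
The \textit{wave} with amplitude $a$ is the $\mathcal{Z}$-valued
function
$$
W_j(a)=\mathrm{Re}\big(e^{\ii\Lambda\xi_j\cdot x}Z\big)
=U\cos(\Lambda\xi_j\cdot x)+\Lambda^{-1}V\sin(\Lambda\xi_j\cdot x)\,.
$$
Applying $\ell^{(j)}$ to (\ref{Z}) and using (\ref{RINV}), we find
$\Pi^{(j)}(\mathcal{B}+\mathcal{K})Z=0$. So only the part
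$(1-\pi_K)\mathcal{K}Z$ contributes to
$\Pi(\mathcal{B}+\mathcal{K})W_j(a)$, and by (\ref{TAIL})
\begin{equation}\label{E1}
\|\Pi(\mathcal{B}+\mathcal{K})W_j(a)\|_0\leq
C\delta\|a\|_{1,\sigma}\,.
\end{equation}

\subsection{The slow part of the error}
The function $Q(W_j(a),W_j(a))$ is the sum of terms containing
$e^{\pm2\ii\Lambda\xi_j\cdot x}$ and of the \textit{mean term}
$$
\mathcal{M}_j(a)_i=\tfrac12\Big[(DU_{i-1})^TU_i
+(U_i\cdot V_{i-1}-U_{i-1}\cdot V_i)\,\xi_j
+\Lambda^{-2}(DV_{i-1})^TV_i\Big]\,.
$$
Replace $U$ and $V$ by their principal parts from (\ref{APPR}). The
first summand becomes a constant multiple of $\nabla(a^2)$, which is
annihilated by $\Pi$. The second becomes
$\frac12w_i^j(\nabla(a^2))\,\xi_j$ by (\ref{W}). The third summand is
small by itself, because $\Lambda^{-2}K\leq\theta$. Therefore
\begin{equation}\label{MEAN}
\Pi\mathcal{M}_j(a)=\mathcal{R}_j(a^2)+\Pi\mathcal{E}_j(a,a)\,,
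\qquad
(\mathcal{R}_ja)_i=\tfrac14\Pi\big(w_i^j(\nabla a)\,\xi_j\big)\,,
\end{equation}
where $\mathcal{E}_j$ is bilinear and
$\|\mathcal{E}_j(a,\tilde a)\|_{0,\sigma}\leq
C\theta\|a\|_{1,\sigma}\|\tilde a\|_{1,\sigma}$.

We take the amplitudes in the form $1+a_j$ and introduce one more
$\mathcal{Z}$-valued unknown $u$. All these functions are real and of
degree at most $K$, and we measure them by the norm
$\|u\|_{0,\sigma}+\sum_j\|a_j\|_{1,\sigma}$. The equation to be solved
is $\pi_K\mathcal{S}=0$, where
$$
\mathcal{S}=\tau^{-2}\mathcal{P}(y)+\Pi(\mathcal{B}+\mathcal{K})u
+\sum_j\Pi\mathcal{M}_j(1+a_j)\,.
$$
By (\ref{MEAN}) it has the form
$\mathcal{L}(u,a)+\mathcal{N}(u,a)=0$ with
$$
\begin{array}{l}
\displaystyle\mathcal{L}=\Pi\mathcal{B}u+2\sum_j\mathcal{R}_ja_j\,,
\\[5mm]
\displaystyle\mathcal{N}=\pi_K\Big[\tau^{-2}\mathcal{P}(y)
+\Pi\mathcal{K}u+\sum_j\mathcal{R}_j(a_j^2)
+\sum_j\Pi\mathcal{E}_j(1+a_j,1+a_j)\Big]\,.
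\end{array}
$$
At a frequency $k\neq0$ the symbol of $\mathcal{L}$ is the
complexification of the map (\ref{EFF}) with $\eta=k/|k|$ and
$t_j=\frac{\ii}{2}|k|\,\hat a_j(k)$. Hence $\mathcal{L}$ has a right
inverse $\mathcal{L}^{-1}$ on the image of $\pi_K\Pi$, of norm at most
$C$ when this image is given the norm $\|\cdot\|_{0,\sigma}$. Taking
real parts, we may assume that $\mathcal{L}^{-1}$ is real.

On the ball of radius $\theta^{1/2}$ the map $\mathcal{N}$ is bounded
by $C\theta$ and has Lipschitz constant at most $C\theta^{1/2}$, by
(\ref{SMALL}) and the estimate of $\mathcal{E}_j$. So for small
$\theta$ the map $-\mathcal{L}^{-1}\mathcal{N}$ is a contraction of
this ball. Its fixed point solves $\pi_K\mathcal{S}=0$. Since
$\|\mathcal{S}\|_{0,\sigma}\leq C$, estimate (\ref{TAIL}) gives
\begin{equation}\label{E2}
\|\mathcal{S}\|_0\leq C\delta\,.
\end{equation}

\subsection{The fast part of the error}
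With these amplitudes put $W=\sum_jW_j(1+a_j)$. Then $\|W\|_0\leq C$
and
$$
Q(W,W)=\sum_j\mathcal{M}_j(1+a_j)+h\,,\qquad\|h\|_0\leq C\Lambda\,,
$$
where all the frequencies of $h$ lie within distance $2K$ of
$\Lambda\Omega$. Let $R$ be the multiplier with symbol $R(k)$, and set
$$
v=-R\sum_{0\leq l\leq K/\lambda}(-\mathcal{K}R)^lh\,.
$$
Each multiplication by $\mathcal{K}$ moves the frequencies by at most
$\lambda$. Thus $R$ is applied only at frequencies within
$3K\leq3\theta\Lambda$ of $\Lambda\Omega$, where it is defined and
bounded by $C$. For small $\theta$ each factor $\mathcal{K}R$
multiplies the norm $\|\cdot\|_0$ by at most $1/e$. By (\ref{RINV}) we
have $\Pi(\mathcal{B}+\mathcal{K})R=\Pi(1+\mathcal{K}R)$, so the sum
telescopes and
\begin{equation}\label{E3}
\|v\|_0\leq C\Lambda\,,\qquad
\|\Pi(\mathcal{B}+\mathcal{K})v+\Pi h\|_0\leq
C\Lambda e^{-K/\lambda}=C\Lambda\delta\,.
\end{equation}

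The required correction is
$$
z=\tau W+\tau^2(u+v)\,.
$$
It has degree at most $C\Lambda$. If $C_0\geq2\theta^{-3/2}$, the last
condition in (\ref{HYP}) implies $\tau\Lambda\leq1$, and hence
$\|z\|_0\leq C\tau$. By (\ref{INCR}),
$$
\begin{array}{rl}
\mathcal{P}(y+z)=&\tau\,\Pi(\mathcal{B}+\mathcal{K})W
+\tau^2\mathcal{S}
+\tau^2\big[\Pi(\mathcal{B}+\mathcal{K})v+\Pi h\big]\\[2mm]
&+\,\Pi\big[Q(z,z)-\tau^2Q(W,W)\big]\,.
\end{array}
$$
The last term has norm at most
$C\Lambda(\tau^3\Lambda+\tau^4\Lambda^2)\leq C\tau^3\Lambda^2$. The
other three obey the same bound by (\ref{E1}), (\ref{E2}), (\ref{E3})
and $\delta\leq\tau^2$. We now fix $\theta$ and choose $C_0$
sufficiently large in terms of it. This proves (\ref{STEP}).

\subsection{Passage to the limit}
Let $\delta_0$ be small and $\delta_{q+1}=\delta_q^{5/4}$. Consider a
smooth periodic $f$ with
\begin{equation}\label{F}
\|f\|_{20}\leq\delta_0^2\,.
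\end{equation}
Let $\nu_q$ be the least positive integer such that $f_q=\pi_{\nu_q}f$
satisfies $\|f-f_q\|_0\leq\delta_q^2$. Then $\nu_0=1$ and
$\nu_q\leq\delta_q^{-1/10}$ by (\ref{F}). As $f$ is smooth, we also
have $\log\nu_q=o(\log(1/\delta_q))$. Define
$$
\lambda_0=1\,,\qquad\mu_q=C_0\lambda_q\log(1/\delta_q)\,,\qquad
\lambda_{q+1}=\max(\mu_q,\nu_{q+1})\,.
$$
If $\delta_0$ is small, induction gives
$\lambda_q\leq\delta_q^{-1/10}$ and $\mu_q\leq\delta_q^{-1/9}$.
Moreover, the ratios $\rho_q=\log\lambda_q/\log(1/\delta_q)$ obey
$\rho_{q+1}\leq\frac45\rho_q+o(1)$. Hence $\rho_q\to0$.

We construct a sequence $y^q$ with $y^q_N=f_q$ that satisfies
(\ref{HYP}) for $(\lambda,\delta)=(\lambda_q,\delta_q)$. It starts from
$y^0=(0,\ldots,0,f_0)$, whose error is at most $C\delta_0^2$. Given
$y^q$, we add the correction $z^q$ provided by (\ref{STEP}) and then
replace the last component by $f_{q+1}$. The operator $\mathcal{P}$ is
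affine in this component, with a bounded coefficient, and
$\|f_{q+1}-f_q\|_0\leq\delta_q^2$. Therefore
$$
\|\mathcal{P}(y^{q+1})\|_0\leq\delta_q^{23/18}+C\delta_q^2
\leq\delta_{q+1}\,.
$$
The inequality $\|y^q\|_2\leq\theta$ is preserved, since
$\|f_q\|_2\leq\delta_0^2$ and the sum of the norms
$\|z^q\|_2\leq4C_0\delta_q^{5/18}$ tends to zero with $\delta_0$.

Finally, for every $s$,
$$
\sum_q\|z^q\|_s\leq C_0\sum_q(2\lambda_{q+1})^s\delta_q^{1/2}<\infty\,,
$$
because $\rho_q\to0$. So the sequence $y^q$ converges in $C^\infty$. We
have shown that \textit{for a nondegenerate chain and every smooth $f$
satisfying {\rm(\ref{F})} with a sufficiently small $\delta_0$,
equation {\rm(\ref{EQ})} has a smooth solution with $y_N=f$. The norm
$\|y\|_2$ tends to zero with $\delta_0$.}

\section{The number of factors}

\subsection{Smooth maps}
Since $\|f\|_{20}\leq C\|f\|_{C^{n+21}}$, statement (A) follows from
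Sec.~2, the chain of Sec.~4.3 and the result of Sec.~5.5.

Let $F$ be a smooth germ with differential $A$. A gradient map remains
one after composition with translations, so we may assume that $F$ is a
germ at the origin and $F(0)=0$. Choose a smooth function $\chi$
supported in the unit ball and equal to one near the origin. Let $f_t$
be the periodic extension of
$$
\chi(x)\big(t^{-1}F(tx)-Ax\big)\,.
$$
Then $f_t\to0$ in $C^\infty$ as $t\to0$. By (A), for small $t>0$ we
have $t^{-1}F(tx)=\nabla\phi_{n+1}\circ\cdots\circ\nabla\phi_1(x)$ near
the origin. Hence $F$ is the composition of the gradients of the
functions $t^2\phi_i(x/t)$. This proves (B).

\subsection{Analytic germs}
Take the chain of length $N=n$ from Sec.~4.1 and its regular vector
$\xi$. We look for an analytic germ $X=(x_1,\ldots,x_{n-1})$ with
$x_i=B_ix+O(|x|^2)$ for which the closed $2$-forms
$$
\omega_i=d(x_i\cdot dx_{i-1})\,,\qquad x_0=x\,,\qquad x_n=F\,,
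\qquad i=1,\ldots,n\,,
$$
vanish. This is done by the usual Cartan--K\"ahler induction
\cite{BCG}.

Choose linear coordinates $s_1,\ldots,s_n$ with $s_n=\xi\cdot x$, and
let $v_1,\ldots,v_n$ be the corresponding basis. Both $\mathcal{Z}$ and
$(\xi^\perp)^n$ have dimension $n(n-1)$, so $\ell(\xi)$ is an
isomorphism. In other words, the linear forms
$\ell_{ij}(z)=(\mathcal{B}z)_i\cdot v_j$, $j<n$, are a basis of
$\mathcal{Z}^*$.

Let $L_k$ be the span of $v_1,\ldots,v_k$. Suppose that $X$ has been
found on $L_{k-1}$, with the required $1$-jet and with
$\omega_i|_{L_{k-1}}=0$. We extend it to $L_k$ by solving, for all $i$,
$$
\omega_i(v_k,v_j)=0\quad(j<k)\,,\qquad
\ell_{ij}\Big(\frac{\partial X}{\partial s_k}-(B_hv_k)_{h=1}^{n-1}
\Big)=0\quad(k\leq j<n)\,.
$$
These equations are affine in $\partial X/\partial s_k$. At the origin
their matrix is $(\ell_{ij})$ and their solution is $(B_hv_k)$. So the
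Cauchy--Kovalevskaya theorem provides an analytic extension with the
required $1$-jet. On $L_k$ the forms $\omega_i$ are closed and are
annihilated by $v_k$. They are therefore invariant along $v_k$, and
hence vanish. At $k=n$ we obtain the gradient germs
$T_i=x_i\circ x_{i-1}^{-1}$ with differentials $H_i$. This proves (C).

\subsection{The lower bound}
We make the count of arbitrary functions precise. Suppose that a germ
fixing the origin is a composition of $m\leq n-1$ gradient germs.
Inserting translations, we may assume that each factor fixes the
origin. The $k$-jet of the composition is a polynomial function of the
$(k+1)$-jets of the potentials. Such $k$-jets therefore form a
semialgebraic set of dimension at most $(n-1)\binom{n+k+1}{n}$. The
$k$-jets of all germs with $F(0)=0$ and $DF(0)=A$ form a space of
dimension $n\binom{n+k}{n}-n-n^2$. The ratio of these two numbers tends
to $(n-1)/n$. So for large $k$ almost every polynomial germ of degree
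$k$ with differential $A$ needs at least $n$ factors. This proves (D),
in fact for all $n\geq2$.

\vspace{3mm}\noindent\textit{Remark.} The method also gives information
in low dimensions. Apart from the existence of the decomposition
(\ref{SOUR}), Sec.~4 uses only that $n\geq3$. For $n=3,4$ this
decomposition exists with $r=n+1$. Then $AS_p^{-1}$ has one with
$r=n-1$, and the argument of Sec.~6.1 applies to $F\circ S_p^{-1}$.
Splitting $S_p$ by (\ref{PAIR}), we find that $n+3$ factors suffice,
convex ones if $\det A>0$.

For $n=2$, a chain that spans the space of symmetric matrices has no
characteristic pairs, so it is nondegenerate. If $\det A>0$,
Ballantine's theorem gives a positive chain of length five with product
$A$. If this chain does not span, its matrices are simultaneously
diagonalizable by a congruence, and $A$ is symmetric positive definite
by (\ref{PROD}). In that case we use a spanning positive chain of the
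form $(G,G,G',G',A^{-1})$ instead. Thus every orientation preserving
smooth germ of the plane is a composition of five convex gradient
germs. The example $-I$ shows that five is optimal.

\section{Conclusion}

We have obtained nonlinear versions of the theorems of Frobenius and
Ballantine. In the linear case the two answers, two and five, are
different and independent of the dimension. For germs in dimension
$n\geq5$ both are replaced by $n$ in the analytic category, and both
lie between $n$ and $n+1$ in the smooth category. The smooth upper
bound holds for every germ, with no genericity assumption.

Two questions are left open. The first is whether $n$ factors suffice
for all smooth germs. With $n$ factors the symbol has no kernel at
regular vectors, so the waves of Sec.~5.2 are not available. The second
is to find the optimal numbers in dimensions three and four, where we
have only shown that they lie between $n$ and $n+3$.

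\end{document}
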